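\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\G}{\mathcal G}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\C}{\mathbb C}
\newcommand{\cyc}{\mathfrak S}
\newcommand{\hn}{\widehat\nabla}
\newcommand{\hT}{\widehat T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Integrability of generalized twistor spaces]{A short proof of the integrability theorem for generalized twistor spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The integrability conditions for the generalized almost complex structures on the twistor space of a generalized metric,
studied by Deschamps and Davidov, are derived from one formula for the Courant tensor. The proof uses no local
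coordinates and no integrability theorem for ordinary twistor spaces, and it covers every even dimension $n\geq 4$. It
also corrects one case of the known statement: for $n>4$, integrability on the two mixed components requires a flat
metric, and constant curvature is not enough.

\vspace{0.1cm} \noindent 2020 {\it Mathematics Subject Classification} 53D18, 53C28.

\vspace{0.1cm} \noindent {\it Key words: generalized metrics, twistor spaces, Courant tensor}
\end{abstract}

\maketitle

\section{Introduction}

Generalized complex structures, due to N. Hitchin \cite{Hit03} and M. Gualtieri \cite{Gu}, are orthogonal complex
structures on $TM\oplus T^{\ast}M$ whose eigenbundles are closed under the Courant bracket \cite{Cou}. The twistor
construction of Atiyah, Hitchin and Singer \cite{AHS} has been adapted to them in several ways \cite{Bre,DM,GS,Pa}.
G. Deschamps \cite{Des} applied it to the generalized complex structures compatible with a Riemannian metric on a
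four-manifold. J. Davidov \cite{Dav} extended this to an arbitrary generalized metric $E$, given by a Riemannian metric
$g$ and a $2$-form $\Theta$. The resulting twistor space $\G$ carries four generalized almost complex structures
$\JJ_1,\dots,\JJ_4$, and over a connected oriented manifold it has four components $\G_{++}$, $\G_{--}$, $\G_{+-}$,
$\G_{-+}$. The main result of \cite{Dav} is the integrability condition for $\JJ_1$ on each component when $\dim M=4k$.

In this note the problem is solved by a shorter argument, in every even dimension $n\geq 4$. The structure $\JJ_1$ is
integrable on a component exactly when $d\Theta=0$ and $g$ satisfies the following condition. For $n=4$, the metric
is Ricci flat and anti-self-dual in the case of $\G_{++}$, Ricci flat and self-dual in the case of $\G_{--}$, and of
constant curvature in the case of $\G_{+-}$ and $\G_{-+}$. For $n\geq 6$, it is flat, whatever the component.

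This agrees with \cite{Dav} except at one point. Theorem 2 of that paper (we refer to the arXiv text) asserts that
constant curvature suffices on $\G_{+-}$ and $\G_{-+}$ in all dimensions $4k$. That is false for $k\geq 2$, so this case
is proved here in corrected form. Remark 2 shows that the round sphere is a counterexample.

The proofs in \cite{Des,Dav} compute the Nijenhuis tensor separately on the various pairs of horizontal and vertical
vectors and covectors, as does the proof of the related criterion in \cite{Des16}. In \cite{Dav} this takes six
preparatory lemmas. A further computation yields $d\Theta=0$, and the curvature conditions are obtained from the
integrability theorems for ordinary twistor spaces and from identities between components of the Ricci tensor. Here we
restrict the bracket to the $i$-eigenbundle and express it by means of a connection on $\G$ adapted to the fibration.
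This gives all components at once, in formula (\ref{main}). Each condition is then read off from a suitable choice of the
two complex structures that make up a point of $\G$.

The tools are known. The trilinear form we compute is Courant's integrability tensor \cite{Cou}. Its expression through a
connection is a version of Gualtieri's generalized torsion \cite{Gu10}, used for integrability questions in
\cite{CD,Des16}. Computing on an ordinary twistor space with the tautological section and the pull-back connection goes
back to O'Brian and Rawnsley \cite{OR}. The pair $(J,-J)$ is used as a test point in \cite{Dav20}, for ordinary almost
complex structures on $\G$, and the test for constant curvature in Section 6 is a classical one of \'E. Cartan.

Sections 2 and 3 contain the definitions. Two lemmas are proved in Section 4, and the formula for the Courant tensor in
Section 5. The integrability theorem is deduced in Section 6, together with the non-integrability of
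$\JJ_2,\JJ_3,\JJ_4$. Section 7 recovers the equivalence theorem of \cite{Dav}.

\section{Preliminaries}

Tensors and connections are extended complex linearly, and $\cyc$ denotes the sum over the cyclic permutations of three
arguments. For a bilinear form $B$ we write $B(X)$ for the $1$-form $B(X,\cdot)$.

\subsection{Generalized complex structures and the Courant bracket}

For a manifold $N$, the metric and the Courant bracket on $TN\oplus T^{\ast}N$ are
\begin{gather*}
\ip{x+\alpha}{y+\beta}=\tfrac12\big(\alpha(y)+\beta(x)\big),\\
[x+\alpha,y+\beta]=[x,y]+\mathrm L_x\beta-\mathrm L_y\alpha-\tfrac12 d\big(\beta(x)-\alpha(y)\big),
\end{gather*}
where $\mathrm L$ is the Lie derivative. A $2$-form $B$ defines the isometry $e^B(x+\alpha)=x+\alpha+B(x)$. A {\it
generalized almost complex structure} is an orthogonal complex structure on $TN\oplus T^{\ast}N$. It is {\it integrable}
if its $i$-eigenbundle is closed under the bracket. This bundle is its own orthogonal complement, so integrability means
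that $\ip{[a,b]}{c}=0$ for all its local sections $a,b,c$.

\subsection{Generalized metrics}

A Riemannian metric $g$ and a $2$-form $\Theta$ on a manifold $M$ define the {\it generalized metric} $E$, with
orthogonal complement $E^{\perp}$:
$$
E=\{X'=e^{\Theta}(X+g(X))\},\qquad E^{\perp}=\{X''=e^{\Theta}(X-g(X))\},\qquad X\in TM.
$$
Hitchin \cite{Hit10} associates to $E$ the connection $\nabla$ on $TM$ for which $(\nabla_XY)'$ is the $E$-component of
$[X'',Y']$. It preserves $g$, and its torsion $T$ satisfies
\begin{equation}\label{tors}
g(T(X,Y),Z)=d\Theta(X,Y,Z)
\end{equation}
(see also Remark 1). Thus $\nabla$ depends only on $g$ and $d\Theta$, and is the Levi-Civita connection if $d\Theta=0$.
Its curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\smallskip

\noindent{\it Convention}. From now on $M$ is connected, oriented and of even dimension $n\geq4$.

\subsection{Compatible complex structures}

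Let $\ZZ=\ZZ_+\cup\ZZ_-$ be the bundle of $g$-orthogonal complex structures on the tangent spaces of $M$, split
according to the orientation they induce. Changing the sign of such a structure on one invariant plane reverses its
orientation. Hence:

\smallskip

\noindent (E) {\it An orthogonal complex structure on a proper subspace of $T_pM$ extends to an element of $\ZZ_+$, and
also to an element of $\ZZ_-$.}

\smallskip

For $J\in\ZZ_p$, let $L_J=\{X-iJX:X\in T_pM\}$ be its $i$-eigenspace. Then $L_J^{\perp}=L_J$ and
$T_p^{\C}M=L_J\oplus\overline{L_J}$. The tangent space of $\ZZ_p$ at $J$ consists of the skew-symmetric endomorphisms $V$
that anti-commute with $J$, and $S\mapsto\frac12(S+JSJ)$ projects the skew-symmetric endomorphisms onto it. An element
$V$ of the complexified tangent space maps $L_J$ into $\overline{L_J}$ and $\overline{L_J}$ into $L_J$. Therefore
\begin{equation}\label{type}
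JV=iV\iff VL_J=0.
\end{equation}

\section{Generalized twistor spaces}

We recall the construction of \cite{Dav}. The {\it generalized twistor space} $\pi:\G=\G(E)\to M$ is the bundle of
orthogonal complex structures on the spaces $T_pM\oplus T_p^{\ast}M$ that preserve $E_p$. Such a structure has the form
$$
X'\mapsto (J_1X)',\qquad X''\mapsto (J_2X)''
$$
for a unique pair $J=(J_1,J_2)$ of elements of $\ZZ_p$. In this way $\G=\ZZ\times_M\ZZ$, and the components of $\G$ are
$\G_{\sigma_1\sigma_2}=\ZZ_{\sigma_1}\times_M\ZZ_{\sigma_2}$, $\sigma_r=\pm$. We abbreviate $L_{J_r}$ to $L_r$.

The connection $\nabla$, used on both factors, splits $T\G$ into a horizontal part $\HH$ and a vertical part $\VV$. The
horizontal lift of $X$ is written $X^h$, and $\VV^{\ast}$ is identified with the annihilator of $\HH$. A vertical vector
at $J$ is a pair $V=(V_1,V_2)$ with $V_r$ tangent to $\ZZ_p$ at $J_r$. The bundle $\VV$ has four complex structures:
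$$
K_1V=(J_1V_1,J_2V_2),\quad K_2V=(J_1V_1,-J_2V_2),\quad K_3=-K_2,\quad K_4=-K_1.
$$
The structure $\JJ_{\varepsilon}$, $\varepsilon=1,\dots,4$, equals $K_{\varepsilon}$ on $\VV$ and
$-K_{\varepsilon}^{\ast}$ on $\VV^{\ast}$. On $\HH_J\oplus\HH_J^{\ast}\cong T_pM\oplus T_p^{\ast}M$ it is the complex
structure that the point $J$ represents.

Let $\VV_{\varepsilon}^{1,0}$ be the $i$-eigenbundle of $K_{\varepsilon}$. By the definition, the $i$-eigenbundle of
$\JJ_{\varepsilon}$ is $e^{\pi^{\ast}\Theta}\LL_{\varepsilon}$, where $\LL_{\varepsilon}$ is the isotropic bundle of
elements $a=x+\alpha$ with
\begin{equation}\label{eigen}
x=(X_1+X_2)^h+U,\qquad \alpha=\pi^{\ast}\big(g(X_1-X_2)\big)+\varphi.
\end{equation}
Here $X_1\in L_1$, $X_2\in L_2$, $U\in\VV_{\varepsilon}^{1,0}$, and $\varphi$ is an element of $\VV^{\ast}\otimes\C$
vanishing on $\VV_{\varepsilon}^{1,0}$. These four components are determined by $a$ and can be chosen independently.

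\section{Technical lemmas}

\begin{lemma}\label{courant}
Let $\hn$ be a connection on a manifold $N$, with torsion $\hT$, acting on $T^{\ast}N$ by duality, and let $B$ be a
$2$-form. If the sections $a=x+\alpha$, $b=y+\beta$, $c=z+\gamma$ satisfy $\ip ab=\ip ac=0$, then
$$
2\ip{[e^Ba,e^Bb]}{e^Bc}=dB(x,y,z)+\cyc\big\{2\ip{\hn_xb}{c}-\gamma(\hT(x,y))\big\}.
$$
\end{lemma}

\begin{proof}
Since $\beta(x)=-\alpha(y)$ and $\alpha(z)=-\gamma(x)$, the definition of the bracket gives
\begin{align*}
2\ip{[a,b]}{c}&=\gamma([x,y])+(\mathrm L_x\beta)(z)-(\mathrm L_y\alpha)(z)+z(\alpha(y))\\
&=\cyc\big\{\gamma([x,y])+x(\beta(z))\big\}.
\end{align*}
Applying $e^B$ to $a,b,c$ adds $\cyc\{B(z,[x,y])+x(B(y,z))\}=dB(x,y,z)$ to the last expression. Finally,
$$
\gamma([x,y])+x(\beta(z))=2\ip{\hn_xb}{c}-\gamma(\hT(x,y))+\beta(\hn_xz)-\gamma(\hn_yx),
$$
and the last two terms cancel in the cyclic sum.
\end{proof}

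\noindent{\bf Remark} 1. For the Levi-Civita connection $\nabla^g$ of $M$ and $B=\Theta$, the lemma gives
$\ip{[X'',Y']}{Z'}=g(\nabla^g_XY,Z)+\frac12d\Theta(X,Y,Z)$. The left-hand side is $g(\nabla_XY,Z)$, so this proves
Hitchin's statements $\nabla g=0$ and (\ref{tors}).

\smallskip

\noindent{\it Notation}. The pull-back of $\nabla$ to $\pi^{\ast}TM$ and to its endomorphism bundle is again denoted by
$\nabla$. We regard $J_1,J_2$ as tautological sections of the latter bundle. By the definition of the horizontal spaces,
\begin{equation}\label{taut}
\nabla_xJ_r=U_r\qquad\text{for } x=X^h+U,\quad U\in\VV.
\end{equation}
Let $P$ be the projection onto $\VV$ which acts on the $r$-th member of a pair of skew-symmetric endomorphisms by
$S\mapsto\frac12(S+J_rSJ_r)$. Define a connection on $\G$ by
$$
\hn_x(Y^h+V)=(\nabla_xY)^h+P(\nabla_xV),
$$
where $Y$ is a section of $\pi^{\ast}TM$ and $V$ is a section of $\VV$. It preserves $\HH$ and $\VV$. We also write
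$R(X,Y)J$ for the vertical vector $([R(X,Y),J_1],[R(X,Y),J_2])$.

\begin{lemma}\label{conn}
Each $K_{\varepsilon}$ is $\hn$-parallel. For $x=X^h+U$ and $y=Y^h+V$, the torsion of $\hn$ is
$$
\hT(x,y)=T(X,Y)^h+R(X,Y)J.
$$
\end{lemma}

\begin{proof}
By (\ref{taut}), $\nabla_x(J_rV_r)=U_rV_r+J_r\nabla_xV_r$. The map $S\mapsto\frac12(S+J_rSJ_r)$ kills $U_rV_r$, which
commutes with $J_r$, and it commutes with left multiplication by $J_r$. This proves the first claim. The torsion and the
curvature pull back under $\pi$, so
\begin{align*}
\nabla_xY-\nabla_yX-\pi_{\ast}[x,y]&=T(X,Y),\\
\nabla_x\nabla_yJ-\nabla_y\nabla_xJ-\nabla_{[x,y]}J&=R(X,Y)J.
\end{align*}
The first line is the horizontal part of $\hT(x,y)$. By (\ref{taut}), applying $P$ to the second line gives the vertical
part.
\end{proof}

\section{The Courant tensor}

\noindent{\it Notation}. Let $a=x+\alpha$, $b=y+\beta$, $c=z+\gamma$ be sections of $\LL_{\varepsilon}$ whose components
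in (\ref{eigen}) are, respectively,
$$
(X_1,X_2,U,\varphi),\qquad (Y_1,Y_2,V,\psi),\qquad (Z_1,Z_2,W,\chi).
$$
Put $X=X_1+X_2$, $Y=Y_1+Y_2$, $Z=Z_1+Z_2$, and
$$
\tau(a,b,c)=2\ip{[e^{\pi^{\ast}\Theta}a,e^{\pi^{\ast}\Theta}b]}{e^{\pi^{\ast}\Theta}c}.
$$
Then $\JJ_{\varepsilon}$ is integrable if and only if $\tau=0$ on $\LL_{\varepsilon}$.

\begin{prop}
For $\varepsilon=1,\dots,4$,
\begin{equation}\label{main}
\begin{split}
\tau(a,b,c)={}&d\Theta(X,Y,Z)-\cyc\, d\Theta(X,Y,Z_1-Z_2)-\cyc\,\chi(R(X,Y)J)\\
&-i\,\cyc\big\{g(U_1Y_1,Z_1)-g(U_2Y_2,Z_2)\big\}.
\end{split}
\end{equation}
In particular, $\tau$ is a tensor.
\end{prop}

\begin{proof}
We apply Lemma~\ref{courant} with $B=\pi^{\ast}\Theta$. By Lemma~\ref{conn} and (\ref{tors}),
$$
\gamma(\hT(x,y))=d\Theta(X,Y,Z_1-Z_2)+\chi(R(X,Y)J).
$$
Since $\hn$ preserves $\VV_{\varepsilon}^{1,0}$, we have $\chi(\hn_xV)=(\hn_x\psi)(W)=0$. Together with $\nabla g=0$, this
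gives
$$
2\ip{\hn_xb}{c}=2g(\nabla_xY_1,Z_1)-2g(\nabla_xY_2,Z_2).
$$
Differentiating $J_rY_r=iY_r$, we get $U_rY_r=(i-J_r)\nabla_xY_r$. Take the scalar product with $Z_r$. As $J_r$ is
skew-symmetric and $J_rZ_r=iZ_r$, the result is $2g(\nabla_xY_r,Z_r)=-i\,g(U_rY_r,Z_r)$. Formula (\ref{main}) follows.
\end{proof}

\section{Integrability conditions}

\begin{prop}
None of $\JJ_2,\JJ_3,\JJ_4$ is integrable on any non-empty open subset of $\G$.
\end{prop}

\begin{proof}
Fix a point $J$ and $\varepsilon\neq1$. For some $r$, the structure $K_{\varepsilon}$ acts on the $r$-th factor as
$-J_r$. Since $n\geq4$, there is a non-zero $U\in\VV_{\varepsilon}^{1,0}$ lying in this factor. Then $J_rU_r=-iU_r$, so
$U_rL_r$ is a non-zero subspace of $\overline{L_r}$ by (\ref{type}). Choose $Y_r,Z_r\in L_r$ with $g(U_rY_r,Z_r)\neq0$,
and let all other components of $a,b,c$ be zero. Then $\tau(a,b,c)=\pm i\,g(U_rY_r,Z_r)\neq0$.
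\end{proof}

Let $\RR$ be the curvature operator of $g$. It is the self-adjoint endomorphism of $\Lambda^2TM$ normalized to be the
identity on the unit sphere. When $d\Theta=0$, we have $g(\RR(X\wedge Y),Z\wedge\widetilde Z)=g(R(X,Y)\widetilde Z,Z)$.

\begin{prop}\label{crit}
The structure $\JJ_1$ is integrable on a component of $\G$ if and only if $d\Theta=0$ and, at every point $(J_1,J_2)$ of
that component,
\begin{equation}\label{star}
g\big(\RR\,\Lambda^2(L_1+L_2),\,\Lambda^2L_r\big)=0,\qquad r=1,2.
\end{equation}
\end{prop}

\begin{proof}
For $\varepsilon=1$, the second line of (\ref{main}) vanishes by (\ref{type}).

Suppose that $\tau=0$ on $\G_{\sigma_1\sigma_2}$. If the only non-zero components of $a,b,c$ are $X_1,Y_2,Z_2$, then
(\ref{main}) reads
$$
0=(1+1-1+1)\,d\Theta(X_1,Y_2,Z_2).
$$
Given orthonormal $e_1,e_2\in T_pM$, use (E) to choose $J_r\in\ZZ_{\sigma_r}$ with $J_1e_1=-e_2$ and $J_2e_1=e_2$. Taking
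$X_1=e_1+ie_2$ and $Y_2=e_1-ie_2$, we see that the real $1$-form $d\Theta(e_1,e_2,\cdot)$ vanishes on $L_2$. It then
vanishes on $\overline{L_2}$ too. Hence $d\Theta=0$.

Now assume $d\Theta=0$, so that $\tau=-\cyc\,\chi(R(X,Y)J)$. We may take $\varphi=\psi=0$, and $\chi$ is an arbitrary
element of the annihilator of $\VV_1^{1,0}$. Thus $\tau=0$ if and only if $R(X,Y)J\in\VV_1^{1,0}$ for all
$X,Y\in L_1+L_2$. By (\ref{type}), this means that $[R(X,Y),J_r]L_r=0$ for $r=1,2$. Equivalently, $R(X,Y)$ maps $L_r$
into $L_r=L_r^{\perp}$, which is (\ref{star}).
\end{proof}

In dimension four we use the splitting $\Lambda^2TM=\Lambda^2_+\oplus\Lambda^2_-$ into the eigenbundles of the Hodge
operator, and the standard decomposition \cite[Chapter 1, G and H]{Besse}
\begin{equation}\label{dec}
\RR=\frac{s}{12}\,Id+\mathcal B+\mathcal W_++\mathcal W_-.
\end{equation}
Here $s$ is the scalar curvature. The self-adjoint operator $\mathcal B$ interchanges $\Lambda^2_+$ and $\Lambda^2_-$ and
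vanishes exactly when $g$ is Einstein. The operator $\mathcal W_{\pm}$ is a trace-free endomorphism of
$\Lambda^2_{\pm}$. The metric is {\it anti-self-dual} if $\mathcal W_+=0$ and {\it self-dual} if $\mathcal W_-=0$.

\begin{tm}\label{thm}
{\rm I}. Let $\dim M=4$.

$(a)$ $\JJ_1$ is integrable on $\G_{++}$ if and only if $d\Theta=0$ and $g$ is Ricci flat and anti-self-dual.

$(b)$ $\JJ_1$ is integrable on $\G_{--}$ if and only if $d\Theta=0$ and $g$ is Ricci flat and self-dual.

$(c)$ $\JJ_1$ is integrable on $\G_{+-}$, or on $\G_{-+}$, if and only if $d\Theta=0$ and $g$ has constant sectional
curvature.

{\rm II}. Let $\dim M\geq6$. Then $\JJ_1$ is integrable on any given component of $\G$ if and only if $d\Theta=0$ and $g$
is flat.
\end{tm}

\begin{proof}
By Proposition~\ref{crit}, we have to decide when (\ref{star}) holds. For an orthonormal quadruple
$e=(e_1,e_2,e_3,e_4)$ in $T_pM$, write $e_{jk}=e_j\wedge e_k$ and
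$$
\xi(e)=(e_1-ie_2)\wedge(e_3-ie_4)=(e_{13}+e_{42})-i(e_{14}+e_{23}).
$$
Call $J\in\ZZ_p$ {\it adapted} to $e$ if $Je_1=e_2$ and $Je_3=e_4$. In this case $\xi(e)\in\Lambda^2L_J$.

\smallskip

II. A flat metric satisfies (\ref{star}). Conversely, let (\ref{star}) hold on $\G_{\sigma_1\sigma_2}$, and let $e,f$ be
any two orthonormal quadruples in $T_pM$. By (E), there are $J_1\in\ZZ_{\sigma_1}$ adapted to $e$ and
$J_2\in\ZZ_{\sigma_2}$ adapted to $f$. Hence $g(\RR\xi(e),\xi(f))=0$. The bivectors $\xi(e)$ span $\Lambda^2T_p^{\C}M$,
because the average of $\xi$ over the four quadruples $(e_1,\pm e_2,e_3,\pm e_4)$ is $e_{13}$. Therefore $\RR=0$.

\smallskip

I. Now every $J\in\ZZ_{\pm}$ is adapted to a basis $e$ of orientation $\pm$, and $\Lambda^2L_J=\C\,\xi(e)$. The formula
for $\xi(e)$ shows that these lines lie in $\Lambda^2_{\pm}\otimes\C$. They span it, as one sees by changing the signs of
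both $e_2,e_4$ and by permuting $e_2,e_3,e_4$ cyclically.

$(a)$ If $\RR|\Lambda^2_+=0$, then (\ref{star}) holds on $\G_{++}$, since $\RR$ is self-adjoint. Conversely, let
(\ref{star}) hold on $\G_{++}$. For $J\in\ZZ_+$, the pair $(J,-J)$ lies in $\G_{++}$ and has $L_1+L_2=T_p^{\C}M$. Hence
$\RR\,\Lambda^2L_J=0$, and so $\RR|\Lambda^2_+=0$. By (\ref{dec}), the last condition is equivalent to $s=0$,
$\mathcal B=0$, $\mathcal W_+=0$.

$(b)$ Reverse the orientation in $(a)$.

$(c)$ Let (\ref{star}) hold on $\G_{\sigma_1\sigma_2}$, $\sigma_1\neq\sigma_2$. Complete any orthonormal triple
$e_1,e_2,e_3$ to an orthonormal basis $e$ of orientation $\sigma_1$. Take $J_1$ adapted to $e$ and $J_2$ adapted to
$(e_1,-e_2,e_3,e_4)$. Then $(J_1,J_2)\in\G_{\sigma_1\sigma_2}$ and $e_1,e_2\in L_1+L_2$. So (\ref{star}) with $r=1,2$
gives
$$
g\big(\RR e_{12},(e_1\mp ie_2)\wedge(e_3-ie_4)\big)=0.
$$
Adding the two identities and taking the real part, we obtain $g(\RR e_{12},e_{13})=0$. Thus the symmetric form
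$g(\RR(e_1\wedge\cdot),e_1\wedge\cdot)$ on $e_1^{\perp}$ vanishes on all orthogonal pairs, and so is a multiple of $g$.
In other words, planes with a common line have the same sectional curvature. Any two planes in $T_pM$ share a line with
a suitable third one. Hence the sectional curvature is constant at each point, and constant on $M$ by Schur's theorem.

Conversely, let $\RR$ be a multiple of the identity and let $J_1,J_2$ have opposite orientations. Since
$\Lambda^2_+\wedge\Lambda^2_-=0$, we have $\Lambda^2L_1\wedge\Lambda^2L_2=0$. So there is a non-zero vector
$Z\in L_1\cap L_2$, and it is orthogonal to $L_1+L_2$. Each line $\Lambda^2L_r$ is spanned by a bivector of the form
$Z\wedge\widetilde Z$, which is therefore orthogonal to $\Lambda^2(L_1+L_2)$. This proves (\ref{star}).
\end{proof}

\noindent{\bf Remark} 2. The failure of \cite[Theorem 2]{Dav} in dimension $4k\geq8$ can be checked directly against the
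criterion of that paper. One of the identities required in \cite[Section 6.1]{Dav} is
\begin{multline*}
g\big(\RR(X\wedge Y-J_1X\wedge J_1Y),\,Z\wedge\widetilde Z-J_2Z\wedge J_2\widetilde Z\big)\\
=g\big(\RR(J_1X\wedge Y+X\wedge J_1Y),\,J_2Z\wedge\widetilde Z+Z\wedge J_2\widetilde Z\big).
\end{multline*}
Take the unit sphere $S^{4k}$, $k\geq2$, with $\Theta=0$, and an orthonormal quadruple $e$. By (E), each of $\G_{+-}$ and
$\G_{-+}$ contains a point with $J_1$ adapted to $e$ and $J_2=-J_1$ on the span of $e$. For $X=Z=e_1$ and
$Y=\widetilde Z=e_3$, the left-hand side equals $2$ and the right-hand side equals $-2$. In dimension four such a pair
$(J_1,J_2)$ lies in $\G_{++}$ or $\G_{--}$, which is why part $(c)$ survives there.

\section{Natural isomorphisms}

Two generalized almost complex structures are called {\it equivalent} if one is carried to the other by a diffeomorphism
followed by a transformation $e^B$ with $dB=0$. The description (\ref{eigen}) also gives \cite[Theorem 3]{Dav}, for all
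four structures.

\begin{tm}
Let $E$ and $\widehat E$ be the generalized metrics defined by $(g,\Theta)$ and $(g,\widehat\Theta)$, where
$d\Theta=d\widehat\Theta$. Then, for each $\varepsilon$, the structures $\JJ_{\varepsilon}$ on $\G(E)$ and on
$\G(\widehat E)$ are equivalent.
\end{tm}

\begin{proof}
Identify both spaces with $\ZZ\times_M\ZZ$. By (\ref{tors}), $E$ and $\widehat E$ define the same connection $\nabla$,
hence the same bundle $\LL_{\varepsilon}$. The two $i$-eigenbundles are $e^{\pi^{\ast}\Theta}\LL_{\varepsilon}$ and
$e^{\pi^{\ast}\widehat\Theta}\LL_{\varepsilon}$. They are related by $e^B$ for the closed form
$B=\pi^{\ast}(\widehat\Theta-\Theta)$.
\end{proof}

\end{document}
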